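# TOLERANT TVERBERG PARTITIONS FOR CONTINUOUS MAPS

Claude

*Autonomous unpublished manuscript*

**Contents:**

**Introduction.**

**Chapter 0. Colorings and equivariant maps.**
0.1. Tolerant partitions.
0.2. The complex of colorings and the test map.

**Chapter 1. Circuit systems.**
1.1. The axioms.
1.2. The circuit system of an equivariant map.

**Chapter 2. Tolerant colorings.**
2.1. Completions. The case of tolerance one.
2.2. A criterion of tolerance.
2.3. The case of arbitrary tolerance.

**Chapter 3. Intersection theorems with tolerance.**
3.1. The topological Soberón–Strausz theorem.
3.2. The van Kampen–Flores theorem with tolerance.
3.3. Affine maps: an algorithm.

**References.**

## Introduction.

By the theorem of H. Tverberg [19], any $(r-1)(d+1)+1$ points of $\mathbf R^d$ can be divided into $r$ parts whose convex hulls meet. This theorem has been extended in two directions which rely on quite different methods.

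In the first, one regards the points as an affine map of a simplex to $\mathbf R^d$ and replaces it by a continuous map. The theorem remains true for prime $r$, as shown by I. Bárány, S. Shlosman and A. Szűcs [2], and for prime powers, as shown by M. Özaydın [14] and A. Volovikov [20]. For all other $r$ it fails in high dimensions [5,12].

In the second, one asks for a partition with *tolerance* $t$, that is, one whose convex hulls still meet after any $t$ points are deleted. D. Larman [10] proved in 1972 that $2d+3$ points suffice for $r=2$, $t=1$. N. García-Colín treated $r=2$ and arbitrary $t$, see [7]. P. Soberón and R. Strausz [18] proved that
$$(t+1)(r-1)(d+1)+1 \tag{$*$}$$
points suffice in general.

Whether the two extensions can be combined was asked by Soberón [17, Problem 6.3 and the discussion following it]. The survey [3, §4.4] records the question as open already for $t=1$. The bound for continuous maps given in [17] is $(t+1)((r-1)(d+1)+1)$, which comes from $t+1$ disjoint applications of the topological Tverberg theorem.

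In this paper we answer the question affirmatively (Theorem 3.1.2):

> *If $r$ is a prime power, $d\ge1$ and $t\ge0$, then every continuous map to $\mathbf R^d$ of a simplex with $(t+1)(r-1)(d+1)+1$ vertices has a partition into $r$ parts with tolerance $t$.*

In particular, Larman's theorem holds for continuous maps. Our method has three further consequences:

a) A Borsuk–Ulam theorem with tolerance for equivariant maps (Theorem 3.1.1).

b) A generalized van Kampen–Flores theorem with tolerance (Theorem 3.2.1).

c) A new proof of the affine theorem for all $r$, which finds a tolerant partition by computing $t+1$ ordinary Tverberg partitions. For $r=2$ this takes polynomial time, with the dimension as part of the input (Theorem 3.3.1).

The proof in [18], like Bárány's proof of the colorful Carathéodory theorem [1], minimizes the distance from the origin to a convex hull. It therefore does not apply to continuous maps. We work instead with the simplices on which the obstruction cocycle does not vanish, and call them *circuits*. The cocycle equation says that any new colored vertex can be exchanged into a circuit, just as in a step of the simplex method.

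Counting these exchanges shows that one vertex of a circuit can be given up, because it has many substitutes. Two of the substitutes can then be found inside another, disjoint circuit, after its colors are permuted. This last use of the pigeonhole principle over a group is taken from [18]. Linking $t+1$ circuits in this way saves $t$ vertices.

The bound $(*)$ is exact for $t=0$, for $r=2$, $d=1$, and for $r=2$, $t=1$, $d\le4$. We do not determine the optimal number in general. Larman's question whether $2d+3$ is optimal for all $d$ remains open. For affine maps and large $t$ much better bounds are known [8,11,17]. The recent preprint [22] also concerns topological Tverberg theorems with tolerance. I have not had access to its text and cannot say how far its results overlap with these; nothing from it is used here.

## Chapter 0. COLORINGS AND EQUIVARIANT MAPS.

### (0.1) Tolerant partitions.

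**(0.1.1)** Throughout, $r\ge2$, $d\ge1$ and $t\ge0$ are integers. For a finite set $V$ we denote by $\Delta(V)$ the simplex with vertex set $V$. For $A\subset V$ the simplex $\Delta(A)$ is a face of $\Delta(V)$. We put $\Delta(\emptyset)=\emptyset$.

**(0.1.2) Definition.** *Let $f:\Delta(V)\to\mathbf R^d$ be continuous. A partition $V=A_1\sqcup\dots\sqcup A_r$ has tolerance $t$ if*
$$f(\Delta(A_1\setminus C))\cap\dots\cap f(\Delta(A_r\setminus C))\ne\emptyset$$
*for every $C\subset V$ with $|C|\le t$.*

Let $N(r,d,t)$ be the least value of $|V|$ for which every continuous $f$ has such a partition. Let $N_{\rm aff}(r,d,t)$ be the corresponding number for affine $f$. Clearly $N_{\rm aff}\le N$.

### (0.2) The complex of colorings and the test map.

**(0.2.1)** Let $G$ be a group of order $r$. Its elements will serve as colors. A pair $(v,h)\in V\times G$ is called a *colored vertex* lying *over* $v$. A *coloring* is a set $X$ of colored vertices with at most one element over each $v\in V$. Its *support* $\operatorname{supp}X$ is its projection to $V$. A coloring is *total* if its support is $V$. For $a\in\operatorname{supp}X$ we write $X-a$ for $X$ with its element over $a$ removed.

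The colorings are the faces of a simplicial complex $E(V)$, the join of $|V|$ copies of $G$. We use the same letter for a face and for the corresponding closed simplex. The group $G$ acts on $E(V)$ by $g(v,h)=(v,gh)$, and it permutes the non-empty faces freely.

**(0.2.2) Definition.** *Let $W$ be a real orthogonal representation of $G$ of dimension $k$, with unit sphere $S(W)$. We say that $W$ has the Borsuk–Ulam property if there is no continuous equivariant map $E(U)\to S(W)$ for $|U|=k+1$.*

The following known result underlies the topological Tverberg theorem.

**(0.2.3) Theorem.** [14,20], see also [16]. *Let $G=(\mathbf Z/p)^m$ with $p$ prime. Then every representation of $G$ without non-zero invariant vectors has the Borsuk–Ulam property.*

**(0.2.4)** Let us recall the standard test map, cf. [16]. Put
$$W_d=\Big\{(w_h)_{h\in G}:\ w_h\in\mathbf R^{d+1},\ \sum_h w_h=0\Big\},\qquad (gw)_h=w_{g^{-1}h}.$$
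This representation has dimension $(r-1)(d+1)$ and no non-zero invariant vectors.

Let $f:\Delta(V)\to\mathbf R^d$ be continuous. For a point $x\in E(V)$ with barycentric coordinates $x_{v,h}$, put $\lambda_h=\sum_v x_{v,h}$. If $\lambda_h>0$, put
$$x_h=\lambda_h^{-1}\sum_v x_{v,h}\,v\in\Delta(V),\qquad F_h(x)=(\lambda_h,\lambda_hf(x_h)).$$
If $\lambda_h=0$, put $F_h(x)=0$. The maps $F_h$ are continuous since $f$ is bounded. We obtain a continuous equivariant map
$$\Phi_f:E(V)\to W_d,\qquad \Phi_f(x)_h=F_h(x)-\frac1r\sum_{g\in G}F_g(x).$$

The equality $\Phi_f(x)=0$ means that all $\lambda_h$ equal $1/r$ and all the points $f(x_h)$ coincide. Hence $\Phi_f$ has a zero on a face $X$ if and only if the color classes $X_h=\{v:(v,h)\in X\}$ satisfy
$$\bigcap_{h\in G}f(\Delta(X_h))\ne\emptyset. \tag{0.2.5}$$
If $f$ is affine, then $\Phi_f$ is affine on every face.

## Chapter 1. CIRCUIT SYSTEMS.

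### (1.1) The axioms.

**(1.1.1) Definition.** *A circuit system of rank $k$ on $V$ is a family of colorings with $k+1$ elements each, called circuits, which has the following properties.*

*(C1) Symmetry. If $X$ is a circuit and $g\in G$, then $gX$ is a circuit.*

*(C2) Existence. Every $(k+1)$-element subset of $V$ is the support of a circuit.*

*(C3) Exchange. If $X$ is a circuit, $v\notin\operatorname{supp}X$ and $h\in G$, then $(X-a)\cup\{(v,h)\}$ is a circuit for some $a\in\operatorname{supp}X$.*

No uniqueness is required in (C2) or (C3).

**(1.1.2) Proposition.** *Let $f:\Delta(V)\to\mathbf R^d$ be affine, let $G$ be any group of order $r$, and put $k=(r-1)(d+1)$. The colorings with $k+1$ elements which satisfy (0.2.5) form a circuit system of rank $k$.*

*Proof:* Property (C1) is clear, and (C2) is Tverberg's theorem. To prove (C3), let $w_0,\dots,w_k\in W_d$ be the values of $\Phi_f$ at the elements of $X$, and let $w$ be its value at $(v,h)$. We have a convex combination $\sum\lambda_iw_i=0$.

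If $0$ lies in the convex hull of some $k$ of the $w_i$, we remove the remaining element of $X$. Otherwise all $\lambda_i$ are positive and, by Carathéodory's theorem, the $w_i$ span $W_d$. Write $-w=\sum\mu_iw_i$ and put $s=\max_i(-\mu_i/\lambda_i)$. In the relation
$$w+\sum_i(\mu_i+s\lambda_i)w_i=0$$
all the coefficients are non-negative and one of them vanishes. We remove the corresponding element of $X$. $\triangleleft$

### (1.2) The circuit system of an equivariant map.

For a continuous map, the family of all $k$-dimensional faces containing a zero need not satisfy (C3), since a zero may be isolated. However, a suitable subfamily does.

**(1.2.1) Proposition.** *Let $W$ be a representation of $G$ of dimension $k\ge2$ with the Borsuk–Ulam property. Let $\Phi:E(V)\to W$ be continuous and equivariant. Then there is a circuit system of rank $k$ on $V$ such that $\Phi$ has a zero on every circuit.*

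*Proof:* Let $K\subset E(V)$ be the invariant subcomplex formed by the faces on which $\Phi$ has no zero. Let $L$ be the union of $K$ with the $(k-1)$-skeleton of $E(V)$.

The map $\Phi/\|\Phi\|:K\to S(W)$ extends to an equivariant map $\psi:L\to S(W)$. Indeed, $S(W)$ is $(k-2)$-connected and $G$ permutes the faces freely. So, by induction on dimension, we can extend the map over one face in each orbit and transport the extension to the other faces of that orbit.

Orient $S(W)$. For an oriented $k$-dimensional face $X$ put
$$o(X)=\deg\big(\psi:\partial X\to S(W)\big).$$
Call $X$ a circuit if $o(X)\ne0$. If $X\subset K$, then $\psi$ is defined on the whole of $X$, so $o(X)=0$. Thus every circuit contains a zero of $\Phi$. It remains to verify the axioms.

(C1) An element $g\in G$ acts on $S(W)$ with degree $\pm1$. Hence $o(gX)=\pm o(X)$.

(C2) Let $|U|=k+1$ and suppose that $o$ vanishes on all $k$-dimensional faces of $E(U)$. A map of degree zero between $(k-1)$-spheres is null-homotopic. So the restriction of $\psi$ to the $(k-1)$-skeleton of $E(U)$ extends over one $k$-dimensional face in each orbit. It then extends equivariantly over all of $E(U)$, contrary to the Borsuk–Ulam property.

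(C3) Consider the $(k+1)$-dimensional face $Z=X\cup\{(v,h)\}$. Since $\partial\partial Z=0$, the values of $o$ on the coherently oriented facets of $Z$ sum to zero. As $o(X)\neq0$, some other facet of $Z$ is a circuit too. That facet has the required form. $\triangleleft$

## Chapter 2. TOLERANT COLORINGS.

In this chapter we fix a circuit system of rank $k$ on $V$. A coloring $T$ is called *$t$-tolerant* if for every $C\subset V$ with $|C|\le t$ there is a circuit $X\subset T$ whose support is disjoint from $C$.

### (2.1) Completions. The case of tolerance one.

**(2.1.1)** A coloring $Y$ with $k$ elements will be called a *ridge*. A *completion* of $Y$ is a colored vertex $(v,h)$, with $v\notin\operatorname{supp}Y$, such that $Y\cup\{(v,h)\}$ is a circuit. At most $r$ completions lie over any one vertex. By (C1), the completions of $gY$ are the translates by $g$ of the completions of $Y$.

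**(2.1.2) Lemma.** *Let $X$ be a circuit and let $B\subset V$ be disjoint from $\operatorname{supp}X$. Then for some $a\in\operatorname{supp}X$ the ridge $X-a$ has at least $r|B|/(k+1)$ completions over $B$.*

*Proof:* By (C3), each of the $r|B|$ colored vertices over $B$ is a completion of at least one of the $k+1$ ridges $X-a$. $\triangleleft$

The ridge $X-a$ also has a completion which is not counted in the lemma, namely the element of $X$ over $a$.

**(2.1.3) Lemma.** *Let $Y$ be a ridge and $Z$ a coloring whose support is disjoint from that of $Y$. Suppose that $Y$ has at least $r+1$ completions over $\operatorname{supp}Z$. Then, for some $g\in G$, two distinct elements of $Z$ are completions of $gY$.*

*Proof:* For each completion $(v,h)$ over $\operatorname{supp}Z$ there is exactly one $g\in G$ with $(v,gh)\in Z$. Two of the $r+1$ completions give the same $g$. Their translates by $g$ are distinct elements of $Z$. $\triangleleft$

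These two lemmas already settle the case $t=1$.

**(2.1.4) Proposition.** *If $k\ge r$ and $|V|=2k+1$, then there is a 1-tolerant total coloring.*

*Proof:* Take any circuit $X$ and let $B=V\setminus\operatorname{supp}X$, so that $|B|=k$. We have $rk/(k+1)>r-1$. By Lemma 2.1.2, some ridge $Y=X-a$ has at least $r$ completions over $B$, and hence at least $r+1$ over $B\cup\{a\}$.

Choose a circuit $Z$ with support $B\cup\{a\}$. By Lemma 2.1.3, some translate $gY$ has two distinct completions $z,z'\in Z$. The total coloring $gY\cup Z$ contains the three circuits
$$Z,\qquad gY\cup\{z\},\qquad gY\cup\{z'\},$$
and no vertex lies in the supports of all three. $\triangleleft$

### (2.2) A criterion of tolerance.

**(2.2.1) Proposition.** *Let $Y_0,\dots,Y_{t-1}$ be ridges and $Y_t$ a circuit, with pairwise disjoint supports $S_0,\dots,S_t$. Put $T=Y_0\cup\dots\cup Y_t$. Suppose that for every $i<t$ we are given a two-element set $P_i$, contained in one of the sets $S_j$, such that:*

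*a) Both elements of $T$ over $P_i$ are completions of $Y_i$.*

*b) The pairs $P_0,\dots,P_{t-1}$ are distinct, and each $S_j$ contains at most two of them.*

*Then $T$ is $t$-tolerant.*

*Proof:* Suppose that $C\subset V$ meets the support of every circuit contained in $T$. We must show that $|C|\ge t+1$.

Let $J$ be the set of $i$ such that $C\cap S_i=\emptyset$. Since $Y_t$ is a circuit, $t\notin J$. By a), we have $P_i\subset C$ for every $i\in J$. In particular, such a pair $P_i$ lies in some $S_j$ with $j\notin J$.

For $j\notin J$ let $m_j$ be the number of $i\in J$ with $P_i\subset S_j$. Then $\sum_{j\notin J}m_j=|J|$, and $m_j\le2$ by b). We claim that
$$|C\cap S_j|\ge1+m_j.$$
For $m_j=0$ this holds because $j\notin J$. For $m_j=1$ the set $C\cap S_j$ contains a pair. For $m_j=2$ it contains two distinct pairs, and so at least three vertices. Summing over $j\notin J$ gives
$$|C|\ge(t+1-|J|)+|J|=t+1.\qquad\triangleleft$$

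### (2.3) The case of arbitrary tolerance.

**(2.3.1) Theorem.** *Let $k\ge r+1$ and $|V|\ge(t+1)k+1$. Then every circuit system of rank $k$ on $V$ has a $t$-tolerant total coloring.*

The proof takes up the rest of this section. Superfluous vertices can be colored arbitrarily, so we assume that $|V|=(t+1)k+1$. The case $t=0$ is (C2), so we assume that $t\ge1$. Note that $k\ge3$.

We shall construct ridges one after another, trying to place many completions of each ridge over the support of the next. The colors will be adjusted at the end, in the opposite order.

**(2.3.2)** Call a set $R$ of colored vertices *abundant* if, for every $a\in V$, at least $r+1$ elements of $R$ do not lie over $a$. Thus $R$ is abundant whenever $|R|\ge2r+1$. It is also abundant if $|R|\ge2r$ and fewer than $r$ of its elements lie over each vertex.

**(2.3.3) Lemma.** *An abundant set $R$ has an abundant subset lying over at most $r+2$ vertices.*

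*Proof:* If $R$ lies over at most $r+2$ vertices, take $R$ itself. Otherwise take $r+2$ of its elements lying over distinct vertices. $\triangleleft$

**(2.3.4) The general step.** Put $V_0=V$. Suppose that $0\le i\le t-1$ and that we have a set $V_i$ with $(t+1-i)k+1$ elements. We choose a circuit $X_i$ with support in $V_i$; the choice of the support is specified in (2.3.6). The set $B_i=V_i\setminus\operatorname{supp}X_i$ has $(t-i)k$ elements. Apply Lemma 2.1.2 to $X_i$ and $B_i$, and let $a_i$ be the resulting vertex. Put
$$Y_i=X_i-a_i,\qquad S_i=\operatorname{supp}Y_i,\qquad V_{i+1}=V_i\setminus S_i=B_i\cup\{a_i\}.$$

Let $R_i$ consist of all completions of $Y_i$ over $B_i$, together with the element of $X_i$ over $a_i$. Thus $R_i$ is a set of completions of $Y_i$ lying over $V_{i+1}$, and exactly one of its elements lies over $a_i$. We have
$$|R_i|\ge1+\Big\lceil\frac{r(t-i)k}{k+1}\Big\rceil.$$
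Since $rk/(k+1)>r-1$ and $3k/(k+1)\ge2$, it follows that
$$|R_{t-1}|\ge r+1,\qquad |R_{t-2}|\ge2r,\qquad |R_i|\ge2r+1\ \text{ for } i\le t-3. \tag{2.3.5}$$
Statements involving a negative index are to be ignored.

After the last step $|V_t|=k+1$. We put $S_t=V_t$ and take for $Y_t$ any circuit with this support. The sets $S_0,\dots,S_t$ form a partition of $V$.

**(2.3.6) The choice of supports.** The circuit $X_0$ is arbitrary. Suppose that step $i\le t-2$ has been made. There are two cases.

*Case 1: $R_i$ is abundant.* By Lemma 2.3.3 it has an abundant subset lying over a set $Q_i\subset V_{i+1}$ with $|Q_i|\le r+2\le k+1$. Using (C2), choose $X_{i+1}$ with
$$Q_i\subset\operatorname{supp}X_{i+1}\subset V_{i+1}.$$
Whichever vertex $a_{i+1}$ is removed at the next step, $S_{i+1}$ contains $Q_i\setminus\{a_{i+1}\}$. Hence $Y_i$ has at least $r+1$ completions over $S_{i+1}$.

*Case 2: $R_i$ is not abundant.* By (2.3.2) and (2.3.5), we then have $i=t-2$, and $R_{t-2}$ contains all the $r$ colored vertices over some vertex $p$. Only one element of $R_{t-2}$ lies over $a_{t-2}$, so $p\in B_{t-2}$. At least $2r-1>r$ elements of $R_{t-2}$ lie over $B_{t-2}$, so one of them lies over a vertex $q\in B_{t-2}$ different from $p$.

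The set $V_{t-1}\setminus\{p,q,a_{t-2}\}$ has $2k-2\ge k+1$ elements. Choose $X_{t-1}$ with support in this set. Then the three distinct vertices $p$, $q$, $a_{t-2}$ all lie in $S_t$.

Finally, in either case $Y_{t-1}$ has at least $r+1$ completions over $S_t=V_t$, by (2.3.5).

**(2.3.7) The adjustment of colors.** We keep $Y_t$ fixed. For $i=t-1,t-2,\dots,0$ in turn, we replace $Y_i$ by a translate and define a pair $P_i$. A translation changes neither the support of a ridge nor the number of its completions over any vertex.

Suppose that $i=t-1$, or that Case 1 occurred at step $i$. Apply Lemma 2.1.3 to $Y_i$ and to the coloring $Y_{i+1}$, which is already in its final form. We obtain a translate of $Y_i$ with two completions in $Y_{i+1}$. Let $P_i\subset S_{i+1}$ be the pair of vertices over which they lie.

Suppose that $i=t-2$ and Case 2 occurred. Choose $w\in\{q,a_{t-2}\}$ so that $\{p,w\}\ne P_{t-1}$. The ridge $Y_{t-2}$ has a completion over $w$. Translate $Y_{t-2}$ so that this completion becomes the element of $Y_t$ over $w$. Every colored vertex over $p$ is still a completion, in particular the one belonging to $Y_t$. Put $P_{t-2}=\{p,w\}\subset S_t$.

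Condition a) of Proposition 2.2.1 now holds. Each $S_j$ contains at most one of the pairs, except that in Case 2 the set $S_t$ contains the two distinct pairs $P_{t-1}$ and $P_{t-2}$. So condition b) holds as well, and $Y_0\cup\dots\cup Y_t$ is a $t$-tolerant total coloring. Theorem 2.3.1 is proven.

## Chapter 3. INTERSECTION THEOREMS WITH TOLERANCE.

### (3.1) The topological Soberón–Strausz theorem.

Proposition 1.2.1 and Theorem 2.3.1 together give the following statement.

**(3.1.1) Theorem.** *Let $G$ be a group of order $r$, and let $W$ be a representation of dimension $k\ge r+1$ with the Borsuk–Ulam property. Let $|V|\ge(t+1)k+1$ and let $\Phi:E(V)\to W$ be continuous and equivariant. Then there is a total coloring $T$ with the following property. For every $C\subset V$ with $|C|\le t$, the map $\Phi$ has a zero on a $k$-dimensional face of $T$ whose support is disjoint from $C$.*

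We can now prove our main result.

**(3.1.2) Theorem.** *Let $r$ be a prime power, $d\ge1$, $t\ge0$ and*
$$|V|\ge(t+1)(r-1)(d+1)+1.$$
*Then every continuous map $f:\Delta(V)\to\mathbf R^d$ has a partition $V=A_1\sqcup\dots\sqcup A_r$ with tolerance $t$.*

*Moreover, the partition can be chosen so that for every $C\subset V$ with $|C|\le t$ there are sets $D_j\subset A_j\setminus C$ satisfying*
$$\sum_{j=1}^r|D_j|=(r-1)(d+1)+1,\qquad \bigcap_{j=1}^r f(\Delta(D_j))\ne\emptyset.$$

*Proof:* Put $k=(r-1)(d+1)$. Suppose first that $(r,d)\ne(2,1)$. Then $(r-1)d\ge2$, that is, $k\ge r+1$. Let $G$ be the elementary abelian group of order $r$. By Theorem 0.2.3, the representation $W_d$ has the Borsuk–Ulam property. Apply Theorem 3.1.1 to $\Phi_f$, and let $A_1,\dots,A_r$ be the color classes of $T$. Given $C$, let $D_1,\dots,D_r$ be the color classes of the face provided by that theorem. They have the required properties by (0.2.5).

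Now let $r=2$, $d=1$, so that $|V|\ge2t+3$. List the vertices in non-decreasing order of the values of $f$, and assign them alternately to $A_1$ and $A_2$. Call a maximal block of consecutive vertices from the same part a run. Initially there are at least $2t+3$ runs, and the deletion of a vertex lowers their number by at most two. So after at most $t$ deletions there remain vertices $u,w$ in one part and $v$ in the other with $f(u)\le f(v)\le f(w)$. The image of the edge $\Delta(\{u,w\})$ is connected, and therefore contains $f(v)$. $\triangleleft$

**(3.1.3) Corollary.** *We have $N(2,d,1)\le2d+3$ for all $d\ge1$, with equality for $d\le4$.*

*Proof:* The inequality is a special case of Theorem 3.1.2. For $d\le4$ it is known that $N_{\rm aff}(2,d,1)=2d+3$, by the work of Larman [10] and of D. Forge, M. Las Vergnas and P. Schuchert [6]. $\triangleleft$

**(3.1.4) Remark.** Neither the hypothesis on $r$ nor that on $d$ can be dropped from Theorem 3.1.2. If $r$ is not a prime power, the statement fails for $t=0$ and large $d$, see [5,12]. For $d=0$ every part must have at least $t+1$ vertices, so $r(t+1)$ vertices are needed. This exceeds $(*)$ by $t$.

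### (3.2) The van Kampen–Flores theorem with tolerance.

The second assertion of Theorem 3.1.2 limits the total size of the intersecting faces, independently of $t$. This allows us to apply the constraint method of M. Gromov [9] and of P. Blagojević, F. Frick and G. Ziegler [4]. For $t=0$ the next theorem is due to K. Sarkaria [15] and Volovikov [21].

**(3.2.1) Theorem.** *Let $r$ be a prime power, let $s\ge(r-1)d/r$ be an integer, and let*
$$|V|\ge(t+1)(r-1)(d+2)+1.$$
*Let $f$ be a continuous map from the $s$-skeleton of $\Delta(V)$ to $\mathbf R^d$. Then there is a partition $V=A_1\sqcup\dots\sqcup A_r$ with the following property. For every $C\subset V$ with $|C|\le t$, there are faces $\sigma_j\subset\Delta(A_j\setminus C)$ of dimension at most $s$ such that $f(\sigma_1)\cap\dots\cap f(\sigma_r)\ne\emptyset$.*

*Proof:* Extend $f$ continuously to $\Delta(V)$, and let $\rho(x)$ be the distance from $x$ to the $s$-skeleton. Take the partition given by Theorem 3.1.2 for the map $(f,\rho):\Delta(V)\to\mathbf R^{d+1}$. For a given $C$ we obtain sets $D_j\subset A_j\setminus C$ and points $x_j\in\Delta(D_j)$ at which $(f,\rho)$ takes one and the same value. We have
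$$\sum_j|D_j|=(r-1)d+2r-1<r(s+2).$$
So $|D_j|\le s+1$ for some $j$, and for this $j$ we have $\rho(x_j)=0$. Hence all the points $x_1,\dots,x_r$ lie in the $s$-skeleton. Take for $\sigma_j$ the smallest face containing $x_j$. $\triangleleft$

**(3.2.2) Example.** Take $r=2$, $d=2$, $s=1$. Given any drawing of the complete graph on $4t+5$ vertices in the plane, one can color its vertices red and blue so that the following holds. After the deletion of any $t$ vertices, the drawing of the complete graph on the remaining red vertices still meets that of the complete graph on the remaining blue ones.

### (3.3) Affine maps: an algorithm.

Proposition 1.1.2 holds for every $r$, so Theorem 2.3.1 also gives a new proof of the theorem of Soberón and Strausz. The problem of computing tolerant partitions was studied by W. Mulzer and Y. Stein [13]. Our proof reduces it, at the bound $(*)$, to the case $t=0$.

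**(3.3.1) Theorem.** *Let $r\ge2$ be arbitrary, and let $(t+1)(r-1)(d+1)+1$ points of $\mathbf Q^d$ be given. A partition of them into $r$ parts with tolerance $t$ can be found in deterministic polynomial time, using at most $t+1$ calls to a procedure which returns a Tverberg partition of $(r-1)(d+1)+1$ of the points. For $r=2$ the entire computation takes polynomial time, with $d$ and $t$ as part of the input.*

*Proof:* For $(r,d)=(2,1)$ it suffices to sort the points, as in the proof of Theorem 3.1.2. Otherwise take $G=\mathbf Z/r$ and carry out (2.3.4)–(2.3.7) for the circuit system of Proposition 1.1.2.

The axiom (C2) is used exactly $t+1$ times, to choose $X_0,\dots,X_{t-1}$ and $Y_t$. Whether a given colored vertex is a completion of a given ridge is a linear feasibility problem, and each step requires at most $(k+1)r|V|$ such tests. The remaining operations are counting and translating colors. For $r=2$ a Tverberg partition of $d+2$ points is read off from the signs of an affine dependence, which is found by solving a linear system. $\triangleleft$

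## References

1. I. Bárány, A generalization of Carathéodory's theorem, *Discrete Math.* **40** (1982), 141–152.

2. I. Bárány, S. B. Shlosman, A. Szűcs, On a topological generalization of a theorem of Tverberg, *J. London Math. Soc.* (2) **23** (1981), 158–164.

3. I. Bárány, P. Soberón, Tverberg's theorem is 50 years old: a survey, *Bull. Amer. Math. Soc.* **55** (2018), 459–492.

4. P. V. M. Blagojević, F. Frick, G. M. Ziegler, Tverberg plus constraints, *Bull. London Math. Soc.* **46** (2014), 953–967.

5. P. V. M. Blagojević, F. Frick, G. M. Ziegler, Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints, *J. Eur. Math. Soc.* **21** (2019), 2107–2116.

6. D. Forge, M. Las Vergnas, P. Schuchert, 10 points in dimension 4 not projectively equivalent to the vertices of a convex polytope, *European J. Combin.* **22** (2001), 705–708.

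7. N. García-Colín, D. G. Larman, Projective equivalences of $k$-neighbourly polytopes, *Graphs Combin.* **31** (2015), 1403–1422.

8. N. García-Colín, M. Raggi, E. Roldán-Pensado, A note on the tolerant Tverberg theorem, *Discrete Comput. Geom.* **58** (2017), 746–754.

9. M. Gromov, Singularities, expanders and topology of maps. Part 2, *Geom. Funct. Anal.* **20** (2010), 416–526.

10. D. G. Larman, On sets projectively equivalent to the vertices of a convex polytope, *Bull. London Math. Soc.* **4** (1972), 6–12.

11. A. Lopez, P. Soberón, Discrepancy theory, Tverberg's theorem, and regression depth, preprint, 2026, arXiv:2609.24775.

12. I. Mabillard, U. Wagner, Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems, preprint, 2015, arXiv:1508.02349.

13. W. Mulzer, Y. Stein, Algorithms for tolerant Tverberg partitions, *Internat. J. Comput. Geom. Appl.* **24** (2014), 261–273.

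14. M. Özaydın, Equivariant maps for the symmetric group, preprint, University of Wisconsin–Madison, 1987.

15. K. S. Sarkaria, A generalized van Kampen–Flores theorem, *Proc. Amer. Math. Soc.* **111** (1991), 559–565.

16. K. S. Sarkaria, Tverberg partitions and Borsuk–Ulam theorems, *Pacific J. Math.* **196** (2000), 231–241.

17. P. Soberón, Robust Tverberg and colourful Carathéodory results via random choice, *Combin. Probab. Comput.* **27** (2018), 427–440; arXiv:1606.08790.

18. P. Soberón, R. Strausz, A generalisation of Tverberg's theorem, *Discrete Comput. Geom.* **47** (2012), 455–460.

19. H. Tverberg, A generalization of Radon's theorem, *J. London Math. Soc.* **41** (1966), 123–128.

20. A. Yu. Volovikov, On a topological generalization of the Tverberg theorem, *Math. Notes* **59** (1996), 324–326.

21. A. Yu. Volovikov, On the van Kampen–Flores theorem, *Math. Notes* **59** (1996), 477–481.

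22. Topological Tverberg theorems with tolerance, preprint, 2026, arXiv:2612.30206.
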